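\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}

\title{A parity argument for embeddings of Fourier algebras of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $G$ be a compact abelian group with Haar probability measure $dg$. The Fourier algebra $A(\widehat G)$ consists of the functions $\gamma\mapsto\int_G\gamma f\,dg$ with $f\in L^1(G)$, under pointwise operations and with the norm $\|f\|_1$. For a finite abelian group $X$, the algebra $A(X)$ consists of all functions on $X$, and $\|\sum_{\chi\in\widehat X}c_\chi\chi\|=\sum|c_\chi|$. We give a short elementary proof of the following result.

\begin{thm}\label{main}
Let $p^\alpha>1$ be a prime power, and let $G$ be a compact abelian group of finite exponent with no subgroup isomorphic to $Z_{p^\alpha}^\omega$. There is $c=c(G,p,\alpha)>0$ such that, for all $n$, every algebra isomorphism $T$ of $A(Z_{p^\alpha}^n)$ onto a subalgebra $H$ of $A(\widehat G)$ satisfies
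$$
\|T\|\ge c\,n^{1/4}.
$$
If $H$ contains an idempotent of norm one, then also $\|T\|\cdot\|T^{-1}\|\ge c\,n^{1/4}$.
\end{thm}

This strengthens the main theorem of Czuron and Wojciechowski [CW]. Their rates are $(\log\log n)^{1/4}$ when $G$ is a $p$-group and $(\log\log\log n)^{1/4}$ when $G$ has no $p$-subgroup, with no explicit rate in the other cases.

One point in their statement needs correction. It bounds $\|T\|\cdot\|T^{-1}\|$ for an arbitrary subalgebra $H$, whereas the proof in [CW] treats the maps induced by an injection $Z_{p^\alpha}^n\to\widehat G$. Such a map sends indicators of points to indicators of points. These are idempotents of norm one, so the last assertion of Theorem \ref{main} applies. For arbitrary $H$ the bound on the product is false, as we show in the Appendix. The bound on $\|T\|$ needs no restriction.

Theorem \ref{main} also gives the classification of Vilenkin systems in [CW].

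\begin{defi}
The characters of $G_1$ are locally representable in those of $G_2$ if there is $C$ such that every finite $F\subset\widehat{G_1}$ admits an injection $\sigma:F\to\widehat{G_2}$ for which, for all scalars $c_\gamma$,
$$
C^{-1}\Big\|\sum_{\gamma\in F}c_\gamma\gamma\Big\|_1\le\Big\|\sum_{\gamma\in F}c_\gamma\sigma(\gamma)\Big\|_1\le C\Big\|\sum_{\gamma\in F}c_\gamma\gamma\Big\|_1 .
$$
\end{defi}

\begin{thm}\label{vil}
Let $G_1=\prod_{i=1}^N Z_{d_i}^\omega$ and $G_2=\prod_{k=1}^M Z_{e_k}^\omega$, where the $d_i$ and $e_k$ are prime powers. The characters of $G_1$ are locally representable in those of $G_2$ if and only if each $d_i$ divides some $e_k$.
\end{thm}

Questions of this kind go back to Pe{\l}czy\'nski [P]; see also [W]. The proof in [CW] combines the quantitative idempotent theorem of Green and Sanders [GS], Evertse's theorem on $S$-unit equations, and a count of subgroups of $p$-groups. The closest work to ours is that of Sanders [S1], who dispensed with the last two tools and obtained $\|T\|\ge n^{1/4-o(1)}$ for all injective homomorphisms. His deduction is short, but it rests on his deep quantitative form of Cohen's idempotent theorem [S2]. A second argument in [S1], based on the Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality, gives exponential bounds for certain maps taking characters to characters. As explained there, it does not cover general homomorphisms.

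We use no idempotent theorem and no sumset estimate. Apart from the decomposition of an abelian group of finite exponent into cyclic groups, everything follows from the next inequality, which we prove from scratch. Write $mX=\{mx:x\in X\}$ and $m\widehat G=\{\gamma^m:\gamma\in\widehat G\}$.

\begin{thm}\label{ineq}
Let $G$ be a compact abelian group, $X$ a finite abelian group, and $m\ge1$ an integer such that $m\widehat G$ is finite. Every injective algebra homomorphism $T:A(X)\to A(\widehat G)$ satisfies
$$
|mX|\le|m\widehat G|\exp(67m^2\|T\|^4).
$$
\end{thm}

The idea is to attach to $T$ an idempotent measure $\nu$ and to consider
$$
\int h\,(1-2|h|^2)^j\,d\nu ,
$$
where $h$ is an average of characters. For a well-chosen average this number is close to an odd integer. On the other hand, the integrand is small unless $|h|$ is close to $1$, and this rarely happens when $mX$ is large.

\medskip
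{\bf Remark.} Several ingredients have earlier sources. The measure $\nu$ is the one used in Cohen's theorem on homomorphisms (see [Ru, Chapter 4]), and the comparison of $mX$ with $m\widehat G$ is taken from [S1]. Lemma \ref{select} is a Hilbert space version of the selection of a large set on which every test is almost constant, due to Malliaris and Shelah [MS] and used for the factorization norm by Goh and Hatami [GH]. Almost integer-valued transforms appear in [M] and [GS]. Testing $\nu$ against polynomials in sums of characters goes back to Cohen [C], and our argument was suggested by the weak limits of characters in the proof of his theorem by It\^o and Amemiya [IA]. We have not seen the parity step elsewhere.

\section{Auxiliary Results}

In this section $\nu$ is a complex measure on a compact abelian group $\Omega$, of total variation at most $K$, such that
\begin{equation}\label{idem}
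\int a\,d\nu\in\{0,1\}\quad\text{for every character $a$ of $\Omega$.}
\end{equation}
We fix a finite non-empty set $E$ of characters with $\int a\,d\nu=1$ for all $a\in E$; in particular $K\ge1$. For non-empty $B\subset E$ put
$$
h_B=\frac1{|B|}\sum_{a\in B}a .
$$
The norm of $L^2(|\nu|)$ is denoted by $\|\cdot\|_\nu$.

\begin{lemma}\label{select}
For every $\lambda>0$ there is $B\subset E$ with $|B|\ge e^{-\lambda K}|E|$ such that every partition of $B$ into non-empty sets $B_0,B_1$ satisfies
$$
\min(|B_0|,|B_1|)\le|B|\exp\Big(1-\frac\lambda2\|h_{B_1}-h_{B_0}\|_\nu^2\Big).
$$
\end{lemma}

\begin{proof}
Choose a non-empty $B\subset E$ maximizing $\log|B|+\lambda\|h_B\|_\nu^2$. Since $\|h_B\|_\nu^2\le K$, comparison with $E$ gives the bound on $|B|$.

Given a partition, we may assume that $\theta=|B_1|/|B|\le1/2$. The identity $h_B=\theta h_{B_1}+(1-\theta)h_{B_0}$ and the maximality of $B$ give
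\begin{align*}
\lambda\theta(1-\theta)\|h_{B_1}-h_{B_0}\|_\nu^2
&=\lambda\big(\theta\|h_{B_1}\|_\nu^2+(1-\theta)\|h_{B_0}\|_\nu^2-\|h_B\|_\nu^2\big)\\
&\le\theta\log\frac1\theta+(1-\theta)\log\frac1{1-\theta}\le\theta\log\frac e\theta .
\end{align*}
Divide by $\theta$ and use $1-\theta\ge1/2$.
\end{proof}

\begin{lemma}\label{odd}
For every integer $j\ge1$ there is $B\subset E$ with $|B|\ge e^{-32jK^2}|E|$ such that $h=h_B$ satisfies
$$
\Big|\int h\,(1-2|h|^2)^j\,d\nu\Big|\ge\frac12 .
$$
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{select} with $\lambda=32jK$, and put $\varepsilon=e^{1-4j}$. Then
\begin{equation}\label{eps}
3^j(2j+1)\varepsilon\le9^je^{1-4j}\le9e^{-3}<\tfrac12 .
\end{equation}
We claim that if $u$ is a character multiplied by $k\le2j+1$ factors, each equal to $h$ or $\bar h$, then $\int u\,d\nu$ is within $k\varepsilon$ of $0$ or $1$.

For $k=0$ this is \eqref{idem}. Suppose it holds for some $k\le2j$, and let $u$ be such a product with $k$ factors. For each $a\in B$ the number $\int ua\,d\nu$ is then within $k\varepsilon\le1/4$ of $0$ or of $1$. Split $B$ into $B_0$ and $B_1$ accordingly. If both parts are non-empty, then, since $|u|\le1$,
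$$
\frac12\le\Big|\int u\,(h_{B_1}-h_{B_0})\,d\nu\Big|\le\sqrt K\,\|h_{B_1}-h_{B_0}\|_\nu ,
$$
and by Lemma \ref{select} one part has at most $\varepsilon|B|$ elements. So in every case $|B_1|/|B|$ is within $\varepsilon$ of $0$ or $1$. Averaging over $a\in B$ shows that $\int uh\,d\nu$ is within $k\varepsilon$ of $|B_1|/|B|$. The same argument with $\bar a$ in place of $a$ applies to $u\bar h$, and the claim follows.

Since $\int h\,d\nu=1$, we have
$$
\int h\,(1-2|h|^2)^j\,d\nu=1+\sum_{k=1}^j\binom jk(-2)^k\int h|h|^{2k}\,d\nu .
$$
Each integral on the right is within $(2j+1)\varepsilon$ of an integer, and its coefficient is even. By \eqref{eps}, the right side is within $1/2$ of an odd integer.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{ineq}]
Put $K=\|T\|$. For $\chi\in\widehat X$ write $T\chi(\gamma)=\int_G\gamma f_\chi\,dg$, so that $\|f_\chi\|_1\le K$. On $\Omega=G\times\widehat X$ define
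$$
d\nu=f_\chi(g)\,dg\,d\chi ,
$$
where $d\chi$ is the uniform probability measure. The total variation of $\nu$ is at most $K$. The characters of $\Omega$ are $a_{\gamma,x}(g,\chi)=\gamma(g)\overline{\chi(x)}$ with $\gamma\in\widehat G$ and $x\in X$. The indicator of the point $x$ is $1_x=\int\overline{\chi(x)}\,\chi\,d\chi$, so
$$
\int a_{\gamma,x}\,d\nu=(T1_x)(\gamma).
$$
As $T1_x$ is a non-zero idempotent, \eqref{idem} holds, and for each $x$ there is $\gamma_x$ with $\int a_{\gamma_x,x}\,d\nu=1$.

Choose $|mX|$ points $x$ with distinct values of $mx$, and keep those for which $\gamma_x^m$ takes its most frequent value. Let $E$ be the set of the corresponding characters $a_{\gamma_x,x}$. Then $|E|\ge|mX|/|m\widehat G|$. Take $B$ and $h$ from Lemma \ref{odd} with $j=\lfloor2m^2K^2\rfloor$, and put
$$
w=\frac1{|B|}\sum_{a\in B}a^m .
$$
The characters $a^m$, $a\in B$, have the same factor on $G$ and distinct factors on $\widehat X$. Hence $|w|$ depends only on $\chi$, and by orthogonality
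\begin{equation}\label{w}
\int|w|^2\,d|\nu|\le K\int|w|^2\,d\chi=\frac K{|B|}.
\end{equation}

Write $t=|h|^2\in[0,1]$. Pointwise on $\Omega$,
$$
1-|w|^2=\frac1{2|B|^2}\sum_{a,b\in B}|a^m-b^m|^2\le\frac{m^2}{2|B|^2}\sum_{a,b\in B}|a-b|^2=m^2(1-t).
$$
Thus $1\le m^2(1-t)+|w|^2$. Multiply this by $t(1-2t)^{2j}$, which lies in $[0,1]$. With $y=4t(1-t)=1-(1-2t)^2$ we get
\begin{equation}\label{point}
t(1-2t)^{2j}\le\frac{m^2}4\,y(1-y)^j+|w|^2\le\frac{m^2}{4(j+1)}+|w|^2\le\frac1{8K^2}+|w|^2 .
\end{equation}
Lemma \ref{odd}, the Cauchy--Schwarz inequality, \eqref{point} and \eqref{w} now give
$$
\frac14\le K\int t(1-2t)^{2j}\,d|\nu|\le\frac18+\frac{K^2}{|B|}.
$$
Therefore $|B|\le8K^2$. Since $K\ge1$, we conclude that
$$
\frac{|mX|}{|m\widehat G|}\le|E|\le8K^2e^{64m^2K^4}\le e^{67m^2K^4}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Being of finite exponent, $\widehat G$ is a direct sum of cyclic groups of prime power order [Ru, B8], and $G$ is the product of their duals. Only finitely many of these orders are divisible by $p^\alpha$, for otherwise $G$ would contain $Z_{p^\alpha}^\omega$. Let $m$ be $p^{\alpha-1}$ times the largest divisor of the exponent of $G$ that is prime to $p$. Then $m$ annihilates all the other summands, so $m\widehat G$ is finite, while $|mZ_{p^\alpha}^n|=p^n$. Theorem \ref{ineq} and $\|T\|\ge1$ give
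$$
n\log p\le\big(\log|m\widehat G|+67m^2\big)\|T\|^4 .
$$
Finally, if $v\in H$ is an idempotent of norm one, then $T^{-1}v$ is a non-zero idempotent, so $\|T^{-1}\|\ge\|T^{-1}v\|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vil}]
If each $d_i$ divides some $e_k$, then $\widehat{G_1}$ embeds in $\widehat{G_2}$ as a group, and the embedding gives a representation with $C=1$. Conversely, a local representation applied to $F=Z_{d_i}^n\subset\widehat{G_1}$ gives, for every $n$, an injective homomorphism $A(Z_{d_i}^n)\to A(\widehat{G_2})$ of norm at most $C$. By Theorem \ref{main}, $G_2$ has an element of order $d_i$, so $d_i$ divides some $e_k$.
\end{proof}

{\bf Remark.} A different polynomial improves $n^{1/4}$ to $n^{1/3}$. Choose $r$ with $2mK\le2^r<4mK$, and put
$$
q_1(t)=2t-1,\qquad q_{i+1}=2q_i^2-1,\qquad R=q_1\cdots q_r .
$$
Then $R\equiv1\pmod2$, and $R$ has degree $d=2^r-1$. By induction the moduli of the coefficients of $q_i$ sum to at most $9^{2^{i-1}}/3$, so those of $R$ sum to at most $9^d$. The proof of Lemma \ref{odd} with $j=2d<8mK$ therefore gives $|\int hR(|h|^2)\,d\nu|\ge1/2$. For $t=\cos^2\phi$ we have $q_i(t)=\cos2^i\phi$, so $|R(t)|\le1$ and $t(1-t)R(t)^2=4^{-r-1}\sin^2(2^{r+1}\phi)$. Hence $tR(t)^2\le1/(8K^2)+|w|^2$, which replaces \eqref{point}. The rest of the proof yields $|mX|\le|m\widehat G|\exp(259\,m\|T\|^3)$.

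\section{Appendix}

This section is not used in the proofs above. It shows that the last assertion of Theorem \ref{main} fails if the condition on $H$ is dropped.

\begin{lemma}
Let $G=Z_3^\omega$. For every $n$ and every $\delta>0$ there is an algebra isomorphism $T$ of $A(Z_2^n)$ onto a subalgebra of $A(\widehat G)$ with $\|T\|\cdot\|T^{-1}\|<1+\delta$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the functions on $Z_3$ with values $(1,-1,0)$ and $(-1,1,1)$. The moduli of the Fourier coefficients, with the trivial character first, are
$$
v_1:\ \big(0,\tfrac1{\sqrt3},\tfrac1{\sqrt3}\big),\quad
v_1^2:\ \big(\tfrac23,\tfrac13,\tfrac13\big),\quad
v_2:\ \big(\tfrac13,\tfrac23,\tfrac23\big),\quad
v_2^2:\ (1,0,0).
$$
Put $u=v_1^{\otimes k}\otimes v_2^{\otimes l}$, and let $\chi$ be the non-trivial character of $Z_2$. Since $u^3=u$, the formula $S(c_0+c_1\chi)=c_0u^2+c_1u$ defines a homomorphism $S:A(Z_2)\to A(Z_3^{k+l})$.

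The Fourier coefficients of $u^2$ are supported on the characters that are trivial on the last $l$ coordinates. These characters carry the fraction $5^{-l}$ of the norm of $u$. Hence
$$
|c_0|\|u^2\|+(1-2\cdot5^{-l})|c_1|\|u\|\le\|S(c_0+c_1\chi)\|\le|c_0|\|u^2\|+|c_1|\|u\| .
$$
Moreover $\|u\|/\|u^2\|=(\sqrt3/2)^k(5/3)^l$. By Dirichlet's approximation theorem this ratio can be made arbitrarily close to $1$ with $l$ arbitrarily large. So $\|S\|\cdot\|S^{-1}\|$ can be made arbitrarily close to $1$.

Take $T=S^{\otimes n}$. All the norms are $\ell^1$ norms of Fourier coefficients, so applying $S$ in one variable at a time gives $\|T\|\le\|S\|^n$ and $\|T^{-1}\|\le\|S^{-1}\|^n$. Finally, extension by zero embeds $A(Z_3^{n(k+l)})$ isometrically in $A(\widehat G)$.
\end{proof}

\end{document}
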